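\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarksdepth=2,hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{structure}{Structure of the paper}

\DeclareMathOperator{\re}{Re}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\fourier}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\thet}{\vartheta}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\newcommand{\lV}{\lVert}
\newcommand{\rV}{\rVert}

\begin{document}

\title[Maximal Riesz transforms via imaginary powers of the Laplacian]{Dimension-free estimates for maximal Riesz transforms via imaginary powers of the Laplacian}
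\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riesz transform, maximal inequality, dimension-free estimate, Mellin transform}
\subjclass[2020]{42B15, 42B20, 42B25}

\begin{abstract}
We give a simple proof that a maximal Riesz transform of any order is controlled in $L^p(\R^d)$ by the Riesz transform itself, uniformly in $d$. The theorem is due to Kucharski, Wróbel and Zienkiewicz, and its $\ell^q$-valued form for all $q \in (1, \infty)$, which we also prove, to Kucharski and Kwaśnicki. The Mellin transform and the method of rotations reduce it to two classical inequalities on the real line.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a simple proof of the dimension-free estimate
\begin{equation}
\label{eq:riesz}
 \lV R_*^{(P)} f \rV_p \le C_{n, p} \lV R^{(P)} f \rV_p .
\end{equation}
Here $p \in (1, \infty)$, $f$ is a Schwartz function on $\R^d$, and $P$ is a homogeneous harmonic polynomial of degree $n \ge 1$. Both sides are defined in terms of the truncated Riesz transforms
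\[
 R_s^{(P)} f(x) = c_{d, n} \int_{\lv y \rv > s} \frac{P(y)}{\lv y \rv^{d + n}} \, f(x - y) dy , \qquad c_{d, n} = \frac{\Gamma(\tfrac{d + n}{2})}{\pi^{d / 2} \Gamma(\tfrac{n}{2})} .
\]
Namely, $R_*^{(P)} f = \sup_{s > 0} \lv R_s^{(P)} f \rv$, while $R^{(P)} = \lim_{s \to 0^+} R_s^{(P)}$ is the Fourier multiplier with symbol $(-i)^n P(\xi / \lv \xi \rv)$.

With a constant that depends on $d$, inequality~\eqref{eq:riesz} goes back to the work of Mateu, Orobitg, Pérez and Verdera~\cite{mopv,mov,mv}. For $n = 1$, this dependence was removed by Kucharski and Wróbel in~\cite{kw} (for $p = 2$) and by Liu, Melentijević and Zhu in~\cite{lmz} (for $p \ge 2$). The general case was settled by Kucharski, Wróbel and Zienkiewicz in~\cite{kwz}, and a shorter proof was then found by Kucharski and Kwaśnicki in~\cite{kk}. Another proof for $n = 1$ was recently given by Cao, Liu, Si and Yan in~\cite{clsy}.

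The result is usually stated in a form which does not involve $P$. There is an integrable radial function $B_s^{(n)}$, the same for all $P$ of degree $n$, such that
\begin{equation}
\label{eq:factorisation}
 \fourier\bigl[R_s^{(P)} f\bigr] = \fourier B_s^{(n)} \, \fourier\bigl[R^{(P)} f\bigr] ;
\end{equation}
see Proposition~2.1 in~\cite{kwz} and Section~1 in~\cite{kk}. We take~\eqref{eq:factorisation} as the definition of $B_s^{(n)}$, and we write $B_*^{(n)} f = \sup_{s > 0} \lv f * B_s^{(n)} \rv$, so that $R_*^{(P)} f = B_*^{(n)}[R^{(P)} f]$.

\begin{theorem}[Theorem~1.1 in~\cite{kk}; for $q = 2$, Theorems~2.2 and~2.3 in~\cite{kwz}]
\label{thm:maximal}
Let $n \ge 1$ and $p, q \in (1, \infty)$. In every dimension $d$, all Schwartz functions $f$ and $f_1, \ldots, f_L$ on $\R^d$ satisfy
\begin{equation}
\label{eq:maximal}
 \lV B_*^{(n)} f \rV_p \le C_{n, p} \lV f \rV_p
\end{equation}
and
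\begin{equation}
\label{eq:vector}
 \biggl\lV \biggl( \sum_{l = 1}^L (B_*^{(n)} f_l)^q \biggr)^{1 / q} \biggr\rV_p \le C_{n, p, q} \biggl\lV \biggl( \sum_{l = 1}^L \lv f_l \rv^q \biggr)^{1 / q} \biggr\rV_p ,
\end{equation}
where the constants depend neither on $d$ nor on $L$.
\end{theorem}

The proof in~\cite{kwz} extends the operators to $\mathbb{C}^d$, applies the complex method of rotations, and then restricts back to $\R^d$. The proof in~\cite{kk} starts from a hypergeometric formula for $B_s^{(n)}$ obtained in~\cite{kkw}, and it treats four cases, according to the parity of $n$ and the size of $d$. It rests on Stein's maximal theorem for generalised spherical means~\cite{stein} (see also~\cite{k}), and on a vector-valued extension of that theorem, which has to be proved separately.

Our argument needs no formula for the kernel, no spherical maximal theorem, and no Bessel or hypergeometric functions, and the parity of $n$ plays no role in it. It is based on the following expression for the symbol. For $k, n \ge 1$, let
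\[
 \gamma_k(z) = \frac{\Gamma(\tfrac{k}{2}) \Gamma(\tfrac{1 - z}{2})}{\Gamma(\tfrac{1}{2}) \Gamma(\tfrac{k - z}{2})} , \qquad \omega_n(z) = \frac{2^z \Gamma(\tfrac{1}{2}) \Gamma(\tfrac{n + z}{2})}{\Gamma(\tfrac{n}{2}) \Gamma(\tfrac{1 - z}{2})} .
\]
These functions are holomorphic and zero-free in the strip $\lv \re z \rv < 1$, and equal to $1$ at $z = 0$.

\begin{proposition}
\label{prop:symbol}
For $s > 0$ and $\xi \ne 0$, we have
\begin{equation}
\label{eq:symbol}
 \fourier B_s^{(n)}(\xi) = \int_{\sph} e^{-(s \xi \cdot y)^2} \sigma(dy) + \int_{\R} a(u) \lv s \xi \rv^{-i u} du ,
\end{equation}
where the weight $a$ is the integrable function
\begin{equation}
\label{eq:weight}
 a(u) = \frac{\omega_n(i u) \gamma_{d + n}(i u) - \Gamma(1 + \tfrac{i u}{2}) \gamma_d(i u)}{2 \pi i u} .
\end{equation}
\end{proposition}

The first term in~\eqref{eq:symbol} is an average of one-dimensional Gaussian multipliers. In the second one, $s$ enters only through the unimodular factor $s^{-i u}$, so the supremum over $s$ costs nothing. We will see that, apart from powers of $1 + \lv u \rv$, the multiplier $\lv \xi \rv^{-i u}$ has norm at most a constant times $\lv \gamma_d(i u) \rv^{-\thet}$ for some $\thet < 1$, while $\lv a(u) \rv$ is at most a constant times $\lv \gamma_d(i u) \rv^{\thet}$. In the product, the dimension cancels out.

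The two techniques that we combine are well known. Expanding a radial symbol, minus a regular term, into imaginary powers of the Laplacian is the method of Cowling and Mauceri~\cite{cm}, who used it for spherical means in a fixed dimension; see also~\cite{cowling} for semigroups, and~\cite{cm:2} for a related treatment of truncated singular integrals. The method of rotations of Calderón and Zygmund was applied to dimension-free bounds for Riesz transforms by Duoandikoetxea and Rubio de Francia in~\cite{dr}, and for radial multipliers by Auscher and Carro in~\cite{ac}. For fixed $d$, the sharp growth of the norms of imaginary powers can be found in~\cite{sikora:wright}. Our contribution is formula~\eqref{eq:symbol} and the matching pair of estimates in terms of $\gamma_d$.

\begin{notation}
As in~\cite{kk}, we assume that $d \ge 2$ when $n \ge 2$, so that a nonzero $P$ exists. A constant $C$ may vary from line to line, and it depends only on its subscripts. We write $\sigma$ for the uniform probability measure on the unit sphere $\sph$ of $\R^d$, and $\fourier f(\xi) = \int_{\R^d} e^{-i \xi \cdot x} f(x) dx$. Operators act on vectors $F = (f_1, \ldots, f_L)$ componentwise, and $\lV F \rV_{p, q}$ is the $L^p(\ell^q)$ norm used in~\eqref{eq:vector}. Finally, $T_u = (-\Delta)^{-i u / 2}$ is the Fourier multiplier with symbol $\lv \xi \rv^{-i u}$.
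\end{notation}

\begin{structure}
Section~\ref{sec:classical} lists the classical results that we use. In Section~\ref{sec:proof}, after some remarks on $\gamma_k$ and $\omega_n$ (Section~\ref{sec:gamma}), we prove Proposition~\ref{prop:symbol} (Section~\ref{sec:symbol}), estimate $a(u)$ and $T_u$ (Sections~\ref{sec:weight} and~\ref{sec:powers}), and deduce Theorem~\ref{thm:maximal} (Section~\ref{sec:end}).
\end{structure}

\section{Classical results and the method of rotations}
\label{sec:classical}

If $P$ is a homogeneous harmonic polynomial of degree $n \ge 0$ and $0 < \re z < d$, then, in the sense of tempered distributions,
\begin{equation}
\label{eq:homogeneous}
 \fourier \biggl[ \frac{P(x)}{\lv x \rv^{d + n - z}} \biggr](\xi) = \frac{2^z \pi^{d / 2} \Gamma(\tfrac{n + z}{2})}{\Gamma(\tfrac{d + n - z}{2})} \, \frac{(-i)^n P(\xi)}{\lv \xi \rv^{n + z}} ;
\end{equation}
see Theorem~IV.4.1 in~\cite{sw}. We also need three standard estimates, in which all exponents $p, q, p_0, q_0$ lie in $(1, \infty)$.

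\begin{enumerate}
\item[(a)] \emph{The Fefferman--Stein inequality on $\R$} (Theorem~1 in~\cite{fs}). The centred Hardy--Littlewood maximal operator $M$ on $\R$ satisfies $\lV M F \rV_{p, q} \le C_{p, q} \lV F \rV_{p, q}$.
\item[(b)] \emph{The Calderón--Zygmund inequality on $\R$} (\cite{bcp}; see Section~4.6 in~\cite{grafakos}). Let $W$ be a tempered distribution on $\R$ which coincides with a locally integrable function $K$ on $\R \setminus \{0\}$. If
\[
 \lV \fourier W \rV_\infty \le A \qquad \text{and} \qquad \sup_{h \ne 0} \int_{\lv x \rv \ge 2 \lv h \rv} \lv K(x - h) - K(x) \rv dx \le A ,
\]
then $\lV W * F \rV_{p, q} \le C_{p, q} A \lV F \rV_{p, q}$.
\item[(c)] \emph{The Riesz--Thorin theorem for mixed norms} (\cite{bp}). A linear contraction on $L^2(\ell^2)$ which has norm at most $A$ on $L^{p_0}(\ell^{q_0})$ has norm at most $A^\thet$ on $L^p(\ell^q)$, provided that $\thet \in (0, 1)$ and
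\begin{equation}
\label{eq:exponents}
 \frac{1}{p} = \frac{\thet}{p_0} + \frac{1 - \thet}{2} , \qquad \frac{1}{q} = \frac{\thet}{q_0} + \frac{1 - \thet}{2} .
\end{equation}
\end{enumerate}

The method of rotations carries (a) and (b) to $\R^d$ with no loss. Let $S$ be either $M$, or a Fourier multiplier on $\R$ with a bounded symbol $m$. For $y \in \sph$, let $S_y$ act as $S$ on each line parallel to $y$, that is, $S_y f(x) = S[t \mapsto f(x + t y)](0)$. In the second case, $S_y$ is the multiplier with symbol $m(\xi \cdot y)$. If $S$ has norm at most $A$ on $L^p(\ell^q)$, then so does $S_y$, by Fubini's theorem. Hence, by Minkowski's inequality,
\begin{equation}
\label{eq:rotations}
 \biggl\lV \int_{\sph} S_y F \, \sigma(dy) \biggr\rV_{p, q} \le A \lV F \rV_{p, q} .
\end{equation}

\section{Proof of Theorem~\texorpdfstring{\ref{thm:maximal}}{1.1}}
\label{sec:proof}

\subsection{Quotients of gamma functions}
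\label{sec:gamma}

For $1 \le j < k$, let $\mu_{j, k}$ be the probability measure on $(0, 1)$ with density proportional to $t^{j / 2 - 1} (1 - t)^{(k - j) / 2 - 1}$. If $\lv \re z \rv < 1$, the beta integral gives
\begin{equation}
\label{eq:beta}
 \frac{\gamma_k(z)}{\gamma_j(z)} = \frac{\Gamma(\tfrac{k}{2}) \Gamma(\tfrac{j - z}{2})}{\Gamma(\tfrac{j}{2}) \Gamma(\tfrac{k - z}{2})} = \int_0^1 t^{-z / 2} \mu_{j, k}(dt) .
\end{equation}
We record three consequences. First, $\gamma_1 = 1$, and under $\sigma$ the distribution of $y_1^2$ is $\mu_{1, d}$ (or the unit mass at $1$, if $d = 1$). Thus, for $\xi \ne 0$,
\begin{equation}
\label{eq:sphere}
 \int_{\sph} \lv \xi \cdot y \rv^{-z} \sigma(dy) = \gamma_d(z) \lv \xi \rv^{-z} .
\end{equation}
Second, for $u \in \R$,
\begin{equation}
\label{eq:monotone}
 1 = \lv \gamma_1(i u) \rv \ge \lv \gamma_2(i u) \rv \ge \lv \gamma_3(i u) \rv \ge \ldots
\end{equation}
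Third,
\begin{equation}
\label{eq:lipschitz}
 \biggl\lv \frac{\gamma_{d + n}(i u)}{\gamma_d(i u)} - 1 \biggr\rv \le \frac{\lv u \rv}{2} \int_0^1 \lv \log t \rv \, \mu_{d, d + n}(dt) = \frac{\lv u \rv}{2} \bigl( \psi(\tfrac{d + n}{2}) - \psi(\tfrac{d}{2}) \bigr) \le C_n \lv u \rv ,
\end{equation}
where $\psi = \Gamma' / \Gamma$. Here the equality is obtained by differentiating~\eqref{eq:beta} at $z = 0$, and the last step holds because $\psi'(t) = \sum_{l \ge 0} (t + l)^{-2}$ is bounded on $[\tfrac{1}{2}, \infty)$.

By Stirling's formula, $\lv \Gamma(v + i u) \rv \sim \sqrt{2 \pi} \, \lv u \rv^{v - 1 / 2} e^{-\pi \lv u \rv / 2}$ as $\lv u \rv \to \infty$, uniformly for bounded real $v$ (Eq.~5.11.9 in~\cite{nist}). Therefore, if $z = v + i u$ and $0 \le v \le \tfrac{1}{4}$, then
\begin{equation}
\label{eq:stirling}
\begin{gathered}
 C_k^{-1} (1 + \lv u \rv)^{(1 - k) / 2} \le \lv \gamma_k(z) \rv \le C_k (1 + \lv u \rv)^{(1 - k) / 2} , \\
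 \lv \omega_n(z) \rv \le C_n (1 + \lv u \rv)^{(n - 1) / 2 + v} , \qquad \lv \Gamma(1 + \tfrac{z}{2}) \rv \le C e^{-\lv u \rv / 2} .
\end{gathered}
\end{equation}

\subsection{The symbol}
\label{sec:symbol}

The Mellin transform in the variable $s$ turns the truncated kernel into a homogeneous one, to which~\eqref{eq:homogeneous} applies.

\begin{proof}[Proof of Proposition~\ref{prop:symbol}]
Denote
\[
 \Phi(z) = \frac{\omega_n(z) \gamma_{d + n}(z)}{z} = \frac{2^z \Gamma(\tfrac{d + n}{2}) \Gamma(\tfrac{n + z}{2})}{z \, \Gamma(\tfrac{n}{2}) \Gamma(\tfrac{d + n - z}{2})} , \qquad \Psi(z) = \frac{\Gamma(1 + \tfrac{z}{2}) \gamma_d(z)}{z} .
\]
By~\eqref{eq:stirling}, both functions are bounded by $C_{d, n} \lv z \rv^{-5 / 4}$ when $0 \le \re z \le \tfrac{1}{4}$ and $\lv z \rv \ge 1$.

Fix $P \ne 0$, and let $f(x) = e^{-\lv x \rv^2}$ and $g = R^{(P)} f$. For $\re z = \tfrac{1}{4}$, Fubini's theorem and~\eqref{eq:homogeneous} yield
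\begin{align*}
 \int_0^\infty s^{z - 1} R_s^{(P)} f(x) ds & = \frac{c_{d, n}}{z} \int_{\R^d} \frac{P(y)}{\lv y \rv^{d + n - z}} \, f(x - y) dy \\
 & = \frac{\Phi(z)}{(2 \pi)^d} \int_{\R^d} e^{i \xi \cdot x} \lv \xi \rv^{-z} \fourier g(\xi) d\xi ,
\end{align*}
and all three integrals converge absolutely. The right-hand side is integrable over the line $\re z = \tfrac{1}{4}$, and $R_s^{(P)} f(x)$ is continuous in $s$. Hence, by Mellin inversion and Fubini's theorem,
\[
 R_s^{(P)} f(x) = \frac{1}{(2 \pi)^d} \int_{\R^d} e^{i \xi \cdot x} \biggl( \frac{1}{2 \pi i} \int_{\re z = 1 / 4} \Phi(z) \lv s \xi \rv^{-z} dz \biggr) \fourier g(\xi) d\xi .
\]
Since $\fourier g \ne 0$ almost everywhere, comparison with~\eqref{eq:factorisation} shows that
\begin{equation}
\label{eq:mellin:1}
 \fourier B_s^{(n)}(\xi) = \frac{1}{2 \pi i} \int_{\re z = 1 / 4} \Phi(z) \lv s \xi \rv^{-z} dz
\end{equation}
for almost all $\xi$, and so, by continuity, for all $\xi \ne 0$.

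The Mellin transform of $e^{-t^2}$ is $\Gamma(1 + \tfrac{z}{2}) / z$. We write the inversion formula at $t = \lv s \xi \cdot y \rv$, average over $y \in \sph$, and use~\eqref{eq:sphere} to get
\begin{equation}
\label{eq:mellin:2}
 \int_{\sph} e^{-(s \xi \cdot y)^2} \sigma(dy) = \frac{1}{2 \pi i} \int_{\re z = 1 / 4} \Psi(z) \lv s \xi \rv^{-z} dz .
\end{equation}
Now subtract~\eqref{eq:mellin:2} from~\eqref{eq:mellin:1}. The poles at $z = 0$ cancel, so $\Phi - \Psi$ is holomorphic in the strip $\lv \re z \rv < 1$, and its decay allows us to move the contour to the imaginary axis. Since $\Phi(i u) - \Psi(i u) = 2 \pi a(u)$, the function $a$ is integrable and~\eqref{eq:symbol} follows.
\end{proof}

\subsection{Decay of the weight}
\label{sec:weight}

The constants in~\eqref{eq:stirling} depend on $k$. However, thanks to~\eqref{eq:monotone}, only finitely many of them are needed. This is a numerical counterpart of the comparison with a fixed dimension used by Stein and Strömberg in~\cite{ss}.

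\begin{lemma}
\label{lem:weight}
If $\thet \in (0, 1)$ and $u \ne 0$, then
\[
 \lv a(u) \rv \le C_{n, \thet} (1 + \lv u \rv)^{-3 / 2} \lv \gamma_d(i u) \rv^\thet .
\]
\end{lemma}

\begin{proof}
Note that $\lv \gamma_d(i u) \rv \le \lv \gamma_d(i u) \rv^\thet$ by~\eqref{eq:monotone}. If $\lv u \rv \le 1$, then each of the numbers $\omega_n(i u)$, $\Gamma(1 + \tfrac{i u}{2})$ and $\gamma_{d + n}(i u) / \gamma_d(i u)$ differs from $1$ by at most $C_n \lv u \rv$: the first two are smooth in $u$ and do not involve $d$, and for the third one we have~\eqref{eq:lipschitz}. Thus, $\lv a(u) \rv \le C_n \lv \gamma_d(i u) \rv$, as required.

For $\lv u \rv > 1$, in view of~\eqref{eq:weight} and the second line of~\eqref{eq:stirling}, it is enough to show that
\begin{equation}
\label{eq:gain}
 \lv \gamma_{d + n}(i u) \rv \le C_{n, \thet} (1 + \lv u \rv)^{-n / 2} \lv \gamma_d(i u) \rv^\thet .
\end{equation}
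Let $D$ be the least integer such that $(1 - \thet) (D - 1) \ge n$. For the finitely many $d \le D$, the first line of~\eqref{eq:stirling} gives $\lv \gamma_{d + n}(i u) \rv \le C_{n, \thet} (1 + \lv u \rv)^{-n / 2} \lv \gamma_d(i u) \rv$, which implies~\eqref{eq:gain}. For $d > D$, by~\eqref{eq:monotone} and~\eqref{eq:stirling},
\[
 \lv \gamma_{d + n}(i u) \rv \le \lv \gamma_D(i u) \rv^{1 - \thet} \lv \gamma_d(i u) \rv^\thet \le C_{n, \thet} (1 + \lv u \rv)^{-n / 2} \lv \gamma_d(i u) \rv^\thet . \qedhere
\]
\end{proof}

\subsection{Growth of imaginary powers}
\label{sec:powers}

We estimate $T_u$ on the line, pass to $\R^d$ by rotations, and then interpolate.

\begin{lemma}
\label{lem:powers}
For $p, q \in (1, \infty)$ there are $\thet \in (0, 1)$ and $\kappa < \tfrac{1}{2}$, depending only on $p$ and $q$, such that
\[
 \lV T_u F \rV_{p, q} \le C_{p, q} (1 + \lv u \rv)^\kappa \lv \gamma_d(i u) \rv^{-\thet} \lV F \rV_{p, q}
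\]
for all $u \in \R$ and all $F$ with components in $L^2(\R^d) \cap L^p(\R^d)$.
\end{lemma}

\begin{proof}
By density, we may work with Schwartz functions. Choose $\thet \in (0, 1)$ so close to $1$ that the exponents $p_0, q_0$ determined by~\eqref{eq:exponents} lie in $(1, \infty)$. Then choose $\eps \in (0, 1)$ so that $\kappa = \thet (\tfrac{1}{2} + \eps) < \tfrac{1}{2}$.

Let $S$ be the multiplier on $\R$ with symbol $\lv \xi \rv^{-i u}$. We apply~\eqref{eq:homogeneous} with $d = 1$ and $P = 1$, and let $z \to i u$. By the dominated convergence theorem, away from the origin the convolution kernel of $S$ coincides with
\[
 K(x) = b(u) \lv x \rv^{i u - 1} , \qquad \text{where} \quad b(u) = \frac{\Gamma(\tfrac{1 - i u}{2})}{2^{i u} \sqrt{\pi} \, \Gamma(\tfrac{i u}{2})}
\]
and $b(0) = 0$. Stirling's formula gives $\lv b(u) \rv \le C (1 + \lv u \rv)^{1 / 2}$. If $\lv x \rv \ge 2 \lv h \rv$, then, by the triangle inequality and by the bound $\lv K'(x) \rv \le \lv b(u) \rv (1 + \lv u \rv) x^{-2}$,
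\[
 \lv K(x - h) - K(x) \rv \le \frac{4 \lv b(u) \rv}{\lv x \rv} \min \biggl\{ 1, \frac{(1 + \lv u \rv) \lv h \rv}{\lv x \rv} \biggr\} \le C (1 + \lv u \rv)^{1 / 2 + \eps} \frac{\lv h \rv^\eps}{\lv x \rv^{1 + \eps}} .
\]
Thus, (b) applies to $S$ with $A = C_\eps (1 + \lv u \rv)^{1 / 2 + \eps}$.

On $\R^d$, formula~\eqref{eq:sphere} with $z = i u$ shows that $\gamma_d(i u) T_u F = \int_{\sph} S_y F \, \sigma(dy)$. Hence, by~\eqref{eq:rotations},
\[
 \lV T_u F \rV_{p_0, q_0} \le C_{p_0, q_0, \eps} \, \frac{(1 + \lv u \rv)^{1 / 2 + \eps}}{\lv \gamma_d(i u) \rv} \, \lV F \rV_{p_0, q_0} .
\]
By Plancherel's theorem, $T_u$ is an isometry on $L^2(\ell^2)$, and it remains to apply~(c).
\end{proof}

\subsection{The maximal inequality}
\label{sec:end}

Let $f$ be a Schwartz function. We multiply~\eqref{eq:symbol} by $\fourier f(\xi)$ and invert the Fourier transform; Fubini's theorem applies because $a$ and $\fourier f$ are integrable. The multiplier with symbol $e^{-(s \xi \cdot y)^2}$ is the convolution, along the lines parallel to $y$, with a centred Gaussian probability density. This density is a mixture of uniform densities on centred intervals, and so the convolution is dominated by $M_y$. Since $\lv s^{-i u} \rv = 1$, we find that
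\begin{equation}
\label{eq:pointwise}
 B_*^{(n)} f(x) \le \int_{\sph} M_y f(x) \sigma(dy) + \int_{\R} \lv a(u) \rv \, \lv T_u f(x) \rv du .
\end{equation}
We apply this to each component of $F = (f_1, \ldots, f_L)$. The first term is estimated by~(a) and~\eqref{eq:rotations}. For the second one we use Minkowski's inequality, Lemma~\ref{lem:powers}, and Lemma~\ref{lem:weight} with the same $\thet$. The powers of $\lv \gamma_d(i u) \rv$ cancel, leaving
\[
 \lV B_*^{(n)} F \rV_{p, q} \le \biggl( C_{p, q} + C_{n, p, q} \int_{\R} (1 + \lv u \rv)^{\kappa - 3 / 2} du \biggr) \lV F \rV_{p, q} .
\]
The integral is finite because $\kappa < \tfrac{1}{2}$. This proves~\eqref{eq:vector}, and~\eqref{eq:maximal} is the case $L = 1$. \qed

\medskip

In the last step we only used that $f \in L^2(\R^d) \cap L^p(\R^d)$ and that $\fourier f$ is integrable. The Riesz transform of a Schwartz function has these properties, so~\eqref{eq:riesz} follows as well.

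\end{document}
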